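\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Per}{\mathcal{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pluricanonical representations of compact complex pairs]{A Hurwitz bound for pluricanonical representations of compact complex pairs}
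\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\Delta)$ be a log canonical pair on an arbitrary compact complex variety. We show that its crepant bimeromorphic self-maps act on the base of the Iitaka fibration through a finite group. The open subset of the base over which the fibration, together with its boundary and fixed divisor, is log smooth is of log general type. We bound the order of the group linearly in the volume of this subset, with an optimal constant that depends only on the Kodaira dimension. The linear pluricanonical representation has finitely generated image, which is finite if the algebraic dimension of $X$ is at least $\dim X-1$. Conversely, every finite group of automorphisms of a polarized manifold is the image of the projective pluricanonical representation of a compact complex manifold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
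\tableofcontents

\section{Introduction}

This paper concerns the action of bimeromorphic self-maps on pluricanonical forms, for compact complex varieties that need be neither algebraic nor K\"ahler.

Let $(X,\Delta)$ be a log canonical (lc) sub-pair on a normal compact complex variety. We write $a(X)$ for the algebraic dimension of $X$, and $\Bim(X,\Delta)$ for the group of crepant bimeromorphic self-maps. If $X$ is smooth and $\Delta=0$, this is the whole group $\Bim(X)$. Let $\rho_m$ be its representation on the space $V_m$ of sections of $m(K_X+\Delta)$, and let $\overline{\rho}_m$ be the projectivization of $\rho_m$. We consider only those $m$ for which $V_m\neq0$. Precise definitions are given in Section~\ref{sec:prelim}. The subject begins with a theorem of Deligne and Nakamura--Ueno.

\begin{theorem}[{\cite[Theorem 14.10]{Ue75}}]\label{thm:DNU}
For a Moishezon manifold $X$, the group $\rho_m(\Bim(X))$ is finite.
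\end{theorem}

This fails for non-algebraic K3 surfaces. However, $\overline{\rho}_m(\Bim(X))$ is finite for manifolds in Fujiki's class $\mathcal C$ by Nakayama and Zhang \cite[Corollary 2.4]{NZ09}, and for compact complex surfaces by Prokhorov and Shramov \cite{PSh20}. For every compact complex manifold its finite subgroups have bounded order \cite{Lo22}. Loginov and Shramov asked whether it can be infinite \cite[Question 1.3]{LS25}, and obtained the following result.

\begin{theorem}[{\cite[Theorem 1.4]{LS25}}]\label{thm:LS}
The group $\overline{\rho}_m(\Bim(X))$ is finite for every compact complex manifold $X$ with $\kappa(X)=\dim X-1$.
\end{theorem}

For projective lc pairs, finiteness of the image of $\rho_m$ is proved in \cite{FG14} and \cite{HX16} when $K_X+\Delta$ is semi-ample, and in \cite{FX25} when the pair has a good minimal model. The existence of such models has been announced in \cite{OAI26}; we do not use it. Pairs of positive Kodaira dimension on K\"ahler surfaces are treated in \cite{Das26}. Our first result needs no K\"ahler assumption, no minimal model, and no condition on the Kodaira dimension.

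\begin{theorem}\label{thm:main}
Let $(X,\Delta)$ be an lc sub-pair on a normal compact complex variety. Then
\begin{enumerate}
\item the group $\overline{\rho}_m(\Bim(X,\Delta))$ is finite;
\item the group $\rho_m(\Bim(X,\Delta))$ has a finite normal subgroup such that the quotient is a free abelian group of finite rank;
\item if $a(X)\geq\dim X-1$, then $\rho_m(\Bim(X,\Delta))$ is finite.
\end{enumerate}
\end{theorem}

The case $\Delta=0$ of (1) gives a negative answer to the question above. Since $a(X)\geq\kappa(X)$, assertion (3) shows that in Theorem~\ref{thm:LS} the linear representation already has finite image. Neither log canonicity nor the inequality in (3) can be omitted, and this inequality is sharp, see Example~\ref{ex:sharp}. Assertion (1) also holds for dominant meromorphic self-maps, see Theorem~\ref{thm:general}.

Our main result bounds the order of the group in (1). For a smooth quasi-projective variety $U$, put $\vol(U)=\vol(K_Y+D)$, where $Y$ is a smooth projective compactification of $U$ with simple normal crossing (snc) boundary $D$. Thus $U$ is of log general type if and only if $\vol(U)>0$. Set
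\[
c_k=\sup\frac{|\Aut(U)|}{\vol(U)},
\]
where $U$ runs through such varieties of log general type of dimension $k$. This number is finite by a theorem of Hacon, McKernan and Xu, and $c_1=42$; see Lemma~\ref{lem:ck}.

\begin{theorem}\label{thm:hurwitz}
Let $(X,\Delta)$ be an lc sub-pair on a compact complex manifold with $k=\kappa(X,K_X+\Delta)\geq1$. Suppose that its Iitaka fibration is represented by a holomorphic map $\sigma\colon X\to Y$ onto a smooth projective variety. Let $T$ be the union of $\Supp\Delta$ and the $\sigma$-horizontal components of the divisor of a non-zero form in some $V_m$. Let $U\subset Y$ be a dense Zariski open subset over which $(X,T)$ is log smooth. Then $U$ is of log general type, and for all $m$ one has
\[
|\overline{\rho}_m(\Bim(X,\Delta))|\leq c_k\vol(U).
\]
The constant $c_k$ is optimal for every $k$ and every value of $\dim X\geq k$.
\end{theorem}

The divisor $T$ does not depend on the chosen form. Every lc sub-pair of positive Kodaira dimension has a log resolution for which $\sigma$ and $U$ exist. If $Y$ is a curve of genus $g$ and $Y\setminus U$ consists of $s$ points, the bound reads $42(2g-2+s)$.

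\begin{remark}
Suppose that $\Delta=0$ and that a typical fiber of $\sigma$ has torsion canonical bundle, as in Theorem~\ref{thm:LS}. Then $T$ is empty, and one can take for $U$ the set of all regular values of $\sigma$. We do not know whether this choice is allowed for $\Delta=0$ in general. For projective morphisms, there are statements on the log general type of the base that assume only smoothness, see \cite{VZ01}, \cite{PS17} and \cite{Pa22}. They rely on the positivity properties of polarized Hodge structures, which are not available here.
\end{remark}

Finally, we show that finiteness is the only restriction on the group.

\begin{theorem}\label{thm:converse}
Let $L$ be an ample line bundle on a smooth projective variety $Y$ of dimension $k\geq1$, and let $\Gamma\subset\Aut(Y)$ be a finite group preserving the class of $L$. Then there is a compact complex manifold $X$ of dimension $k+3$ with
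\[
\bigoplus_{m\geq0}H^0(X,mK_X)\cong\bigoplus_{m\geq0}H^0(Y,mL),
\]
such that the image of $\Bim(X)$ in $\Aut(Y)$ equals $\Gamma$.
\end{theorem}

For instance, the groups $\overline{\rho}_1(\Bim(X))$ have unbounded order among fourfolds with $h^0(X,mK_X)=m+1$ for all $m$. Hence $\vol(U)$ in Theorem~\ref{thm:hurwitz} cannot be replaced by any function of the dimension and the canonical ring.

\subsection*{Sketch of proof}
As in \cite{LS25}, we look for an invariant structure of log general type on the base $Y$. In \cite{LS25} it comes from the canonical bundle formula, whose moduli part may be negative once the fibers have dimension $2$. We use periods instead.

Let $\omega$ be a logarithmic $m$-canonical form. Take its residues on the horizontal lc centers of the smallest dimension, extract an $m$-th root, and integrate over cycles in the fibers. The result is a non-zero local system $\Per(\omega)$ of holomorphic top forms on an open subset of $Y$. It does not depend on the model of $X$. Hence the largest open subset $U$ on which all these local systems are regular is invariant. The Wronskian of $\Per(\omega)$ is a tensor with logarithmic poles along the boundary $D$ of $U$. As $\omega$ varies, powers of these tensors generate a big line bundle inside a tensor power of $\Omega^1_Y(\log D)$. By a theorem of Campana and P\u{a}un, $U$ is of log general type. This gives both finiteness and the bound. The scalars in the linear representation are then controlled by the integral periods.

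Several ingredients are borrowed. Passing to minimal lc centers goes back to \cite{Fu00}, and the use of cyclic covers and integral cohomology to \cite[\S14]{Ue75}. A maximal invariant open subset, for a variation of Hodge structure over $\PP^1$, appears in \cite[Proposition 2.3]{NZ09}. Producing a big subsheaf of logarithmic tensors is the strategy of Viehweg and Zuo, cf.\ \cite{PS17}. Wronskians in several variables are classical; see \cite{Et21} for their use in hyperbolicity. Theorem~\ref{thm:converse} is an equivariant version of a construction of Wilson \cite[\S4]{Wi81}.

\section{Preliminaries}\label{sec:prelim}

Our general references are \cite{Ue75} for complex varieties and \cite{KM98} for pairs.

\subsection{Complex varieties}
Varieties are reduced and irreducible, and manifolds are connected unless we say otherwise. A \emph{model} of a compact complex variety is a compact manifold bimeromorphic to it. The word \emph{typical} refers to a dense Zariski open subset. We use the functorial resolution of singularities of complex spaces, which commutes with smooth morphisms \cite[Theorem 3.45]{Ko07}.

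Let $\sigma\colon X\to Y$ be a proper surjective map of manifolds. A subvariety of $X$ is \emph{horizontal} if it maps onto $Y$, and \emph{vertical} otherwise. For a reduced divisor $T$, we call $(X,T)$ \emph{log smooth over} an open set $U\subset Y$ if, over $U$, the divisor $T$ is snc, and $\sigma$ and its restrictions to all intersections of components of $T$ are submersions.

\begin{theorem}[{\cite[Theorems 3.8 and 12.4]{Ue75}}]\label{thm:algdim}
Let $X$ be a compact complex manifold. Every subvariety $S\subset X$ satisfies $\dim S-a(S)\leq\dim X-a(X)$. If $a(X)=\dim X-1$, then a typical fiber of a holomorphic model of the algebraic reduction of $X$ is an elliptic curve.
\end{theorem}

\subsection{Logarithmic forms}
An \emph{$m$-canonical form} on a manifold is a meromorphic section of the $m$-th power of the canonical bundle. A non-zero such form $\omega$ is \emph{in normal form} if $\dv(\omega)$ has snc support and all poles of $\omega$ have order at most $m$. In this case the pull-back of $\omega$ under any generically finite map of manifolds of the same dimension also has poles of order at most $m$. A form on a model of a compact variety $X$ is called a \emph{logarithmic form on $X$} if it is zero or is in normal form on some model.

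Let $\omega$ be in normal form on a manifold $X$, and let $E$ be the union of its poles of order exactly $m$. The \emph{strata} of $\omega$ are $X$ itself and the connected components of intersections of components of $E$. We call the strata of the smallest dimension \emph{deepest}. On each stratum $S$ we have the iterated Poincar\'e residue $\omega_S$. It is defined up to sign, and uniquely if $m$ is even. It is an $m$-canonical form in normal form, and its strata are the strata of $\omega$ contained in $S$. If $S$ is deepest, then all poles of $\omega_S$ have order less than $m$, so the measure $|\omega_S|^{2/m}$ is locally finite.

\subsection{Pairs}
An \emph{lc sub-pair} $(X,\Delta)$ consists of a normal variety and a $\QQ$-divisor, not necessarily effective, with the following properties: $K_X+\Delta$ is $\QQ$-Cartier, and on a log resolution $p\colon W\to X$ the divisor $\Delta_W$ given by $K_W+\Delta_W=p^*(K_X+\Delta)$ has coefficients at most $1$. For compact $X$, put
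\[
V_m=H^0(W,mK_W+\lfloor m\Delta_W\rfloor).
\]
This is a finite-dimensional space of logarithmic $m$-canonical forms, independent of $W$. A map $g\in\Bim(X)$ is \emph{crepant} if for some $W$ the map $g\circ p$ is holomorphic and gives the same divisor $\Delta_W$ as $p$. Crepant maps preserve $V_m$.

\subsection{Pluricanonical representations}
More generally, let $V\neq0$ be any finite-dimensional space of logarithmic $m$-canonical forms on $X$. Let $Y_V$ be the image of the meromorphic map $X\dashrightarrow\PP(V^\vee)$. A dominant meromorphic self-map $g$ with $g^*V=V$ induces an element $\overline g\in\mathrm{PGL}(V^\vee)$ preserving $Y_V$. Denote by $\Gamma_V$ the group generated by all such $\overline g$. Since $Y_V$ is irreducible and spans $\PP(V^\vee)$, the group $\Gamma_V$ acts on it faithfully.

For $V=V_m$ we have $\overline{\rho}_m(\Bim(X,\Delta))\subset\Gamma_V$. If $m$ divides $m'$, then $\CC(Y_{V_m})\subset\CC(Y_{V_{m'}})$, so $\overline{\rho}_m$ factors through $\overline{\rho}_{m'}$. For sufficiently divisible $m$, the map $X\dashrightarrow Y_{V_m}$ is bimeromorphic to the Iitaka fibration, which has connected fibers \cite[Theorem 5.10]{Ue75}.

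\begin{example}\label{ex:sharp}
Let $S$ be a K3 surface with an automorphism that multiplies the holomorphic $2$-form by a number which is not a root of unity \cite{McM02}. Let $Y$ be a projective manifold of general type. Then $X=S\times Y$ has $a(X)\geq\kappa(X)=\dim X-2$, and $\rho_m(\Bim(X))$ is infinite. Next, if $\Delta$ is a sum of four concurrent lines in $\PP^2$, then $(\PP^2,\Delta)$ is not lc and the image of $\overline{\rho}_1$ is infinite, cf.\ \cite[\S3]{LS25}.
\end{example}

\section{Preparations}

Here we gather the results on log general type, on degenerations and on residues that are needed later. Recall from \cite[Chapter 11]{Ii82} that $\vol(U)$ is unchanged by proper birational morphisms and does not decrease when $U$ is replaced by a dense open subset.

\begin{theorem}[{\cite{CP19}, see also \cite[Theorem 1]{Sch17}}]\label{thm:CP}
Let $D$ be a reduced snc divisor on a smooth projective variety $Y$. If a tensor power of $\Omega^1_Y(\log D)$ contains a big line bundle, then $K_Y+D$ is big.
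\end{theorem}

\begin{lemma}\label{lem:ck}
A smooth quasi-projective variety $U$ of log general type has finite automorphism group. Moreover, $c_k<\infty$ and $c_1=42$.
\end{lemma}

\begin{proof}
The group $G=\Aut(U)$ is finite by \cite[Theorem 11.12]{Ii82}. Choose a $G$-equivariant snc compactification $(Y,D)$, and write $K_Y+D$ as the pull-back of $K_{Y/G}+B$. The pair $(Y/G,B)$ is lc by \cite[Proposition 5.20]{KM98}. Its coefficients are equal to $1$ or to $1-1/j$ with $j\geq1$ an integer, and its volume is $\vol(U)/|G|$. By \cite[Theorem 1.3]{HMX14}, the positive volumes of such pairs of a given dimension are bounded away from zero. In dimension one the minimum is $1/42$, and it is attained by the quotient of the Klein quartic.
\end{proof}

\begin{theorem}[{\cite[\S2]{St76}}]\label{thm:steenbrink}
Let $t\colon Z\to\mathbb D$ be a proper holomorphic map from a manifold of dimension $d+1$ onto a disc. Assume that it is a submersion outside the fiber over $0$, and that the support $F$ of this fiber is snc. Let $\theta\in H^0(Z,K_Z+F)$. Then the monodromy on $H_d(Z_t,\CC)$ is quasi-unipotent, and for every flat family of classes $\gamma_t\in H_d(Z_t,\CC)$ one has
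\[
\int_{\gamma_t}\frac{\theta}{dt/t}=\sum t^a(\log t)^j\varphi_{a,j}(t).
\]
Here the sum is finite, $a\in\QQ\cap[0,1)$, $j\geq0$, and the $\varphi_{a,j}$ are holomorphic at $0$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:steenbrink} is often stated for projective maps, but its proof uses only properness. Namely, put $\mathcal K^\bullet=\Omega^\bullet_{Z/\mathbb D}(\log F)$. The form $\theta$ gives a section of the coherent sheaf $\mathcal H=R^dt_*\mathcal K^\bullet$, on which the Gauss--Manin connection has a logarithmic pole. Take local coordinates in which $t$ is a monomial $z^\mu$. The cohomology of $\mathcal K^\bullet/t\mathcal K^\bullet$ is spanned by products of the forms $dz_i/z_i$ with the monomials $z^{a\mu}$, $0\leq a<1$, and $t\partial_t$ acts on such a product as $a$. So the eigenvalues of the residue on $\mathcal H/t\mathcal H\subset\mathbb H^d(F,\mathcal K^\bullet/t\mathcal K^\bullet)$ lie in $\QQ\cap[0,1)$. The local theory of Fuchsian systems then gives the assertion.
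\end{remark}

The next lemma is an analytic counterpart of known facts on minimal lc centers, cf.\ \cite{Fu00} and \cite{FG14}.

\begin{lemma}\label{lem:strata}
Let $\pi\colon X'\to X$ be a proper surjective holomorphic map of manifolds of the same dimension $n$. Let $\omega$ be an $m$-canonical form in normal form on $X$, and put $\omega'=\pi^*\omega$. Assume that $\Supp\dv(\omega')\cup\pi^{-1}(\Supp\dv(\omega))$ is snc. Then
\begin{enumerate}
\item every deepest stratum $S'$ of $\omega'$ maps generically finitely onto a deepest stratum $S$ of $\omega$, and all deepest strata of $\omega$ arise in this way;
\item for such $S'$ and $S$ one has $\omega'_{S'}=\pm e^m\pi^*\omega_S$ with a positive integer $e$;
\item if $\pi$ is bimeromorphic, then so is $S'\to S$, and $\omega'_{S'}=\pi^*\omega_S$ for even $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove two claims, which use only that $\omega$ and $\omega'$ are in normal form.

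\emph{The image of a stratum $S'$ is a stratum.} We may assume $S'\neq X'$. Let $S$ be the smallest stratum containing $\pi(S')$. Near a typical point of $\pi(S')$ there are coordinates such that $S=\{z_1=\ldots=z_l=0\}$ and $\omega$ is a unit times
\[
(z_1\cdots z_l)^{-m}\prod_{j>l}z_j^{b_j}\,(dz_1\wedge\ldots\wedge dz_n)^m,\qquad b_j>-m.
\]
If $\pi(S')\neq S$, choose a non-zero holomorphic function $u(z_{l+1},\ldots,z_n)$ vanishing on $\pi(S')$. By H\"older's inequality and Fubini's theorem, there is $\varepsilon>0$ such that
\[
|u|^{-\varepsilon}|z_1\cdots z_l|^{\delta}|\omega|^{2/m}
\]
is locally integrable for all $\delta>0$. Pull this measure back to the blow-up of $X'$ along $S'$. The form $\omega'$ has a pole of order exactly $m$ along the divisor $F$ lying over $S'$. Hence integrability gives
\[
\delta\ord_F(z_1\cdots z_l)>\varepsilon\ord_F(u)\geq\varepsilon
\]
for all $\delta>0$, which is absurd.

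\emph{Every stratum $S$ is the image of a stratum of the same dimension.} This is clear for $S=X$. Otherwise $S$ lies in a stratum $E_1$ of codimension one. Choose a prime divisor $E_1'\subset X'$ mapping onto $E_1$. At a typical point of $E_1'$, the map $\pi$ has the form $(w_1^e,w_2,\ldots,w_n)$. So $E_1'$ is a stratum, and $\omega'_{E_1'}=\pm e^m\pi^*\omega_{E_1}$. The claim follows by induction on $n$, applied to $E_1'\to E_1$.

By the two claims, the deepest strata of $\omega$ and $\omega'$ have the same codimension $l$, and (1) holds.

Let $x'$ be a typical point of a deepest stratum $S'$. Choose coordinates $z_i$ at $x=\pi(x')$ as above; now all $b_j$ vanish. Exactly $l$ components $\{w_j=0\}$ of the snc divisor in the statement pass through $x'$. The map $S'\to S$ is a local isomorphism at $x'$, so $w_1,\ldots,w_l,z_{l+1},\ldots,z_n$ are coordinates there. We have
\[
z_i=u_i\prod_{j=1}^l w_j^{a_{ij}},\qquad 1\leq i\leq l,
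\]
with units $u_i$. Substituting this into $\omega$, we get $\omega'_{S'}=\det(a_{ij})^m\pi^*\omega_S$ for these orderings of the coordinates. Since $\omega'_{S'}\neq0$, this proves (2) with $e=|\det(a_{ij})|$.

As $e\neq0$, we can multiply the $w_j$ by units to achieve $u_i=1$. Then $\pi$ is a monomial map near $x'$, of local degree $e$. Suppose that $\pi$ is bimeromorphic. Then $e=1$. The matrix $(a_{ij})$ consists of multiplicities of divisors, so it does not depend on $x'$. If two points of $S'$ lay over a typical point $x\in S$, then $\pi$ would be given by the same monomials near both. Two disjoint small polydiscs around them would have the same image, which is impossible. This proves (3).
\end{proof}

\section{Periods}

In this section we attach to a logarithmic form a local system on the base of a fibration, and describe its behavior under maps and near the boundary.

\begin{construction}\label{con:periods}
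Let $\sigma\colon X_0\to U_0$ be a proper surjective map of manifolds, possibly with disconnected fibers, and put $k=\dim U_0$. Let $\omega$ be an $m$-canonical form in normal form on $X_0$ such that $(X_0,\Supp\dv(\omega))$ is log smooth over $U_0$. Let $S$ be the union of the deepest strata. Let $\widehat S\to S$ be the normalized cyclic cover of degree $m$ given by the $m$-th roots of $\omega_S$, and let $Z\to\widehat S$ be the functorial resolution. The manifold $Z$ may be disconnected. It carries a top form $\theta$ such that $\theta^m$ is the pull-back of $\omega_S$. This form is locally square integrable, hence holomorphic.

Locally on $S$ there are coordinates $(y,z)$, with $y$ coming from $U_0$, in which $\omega_S$ is a unit times a monomial in $z$. So $\widehat S$ is locally a product with an open subset of $U_0$. By functoriality of the resolution, $Z\to U_0$ is a proper submersion. Denote its relative dimension by $d$.

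For a local generator $\beta$ of $K_{U_0}$ and a flat family $\gamma_y\in H_d(Z_y,\CC)$, consider the \emph{period}
\[
\Big(\int_{\gamma_y}\theta/\beta\Big)\,\beta.
\]
It does not depend on $\beta$. It is a holomorphic $k$-form, because the relative holomorphic de Rham complex resolves the inverse image of $\oo_{U_0}$. By the identity theorem, the periods form a local system of finite rank
\[
\Per(\omega)\subset K_{U_0}.
\]
The restriction $\eta$ of $\theta/\beta$ to $Z_y$ is a closed form with $\int\eta\wedge\overline\eta\neq0$. So it is not exact, and $\Per(\omega)\neq0$.
\end{construction}

Now let $X$ be a compact complex variety with a dominant meromorphic map $\sigma$ to a projective variety $Y$ of dimension $k$. Let $\omega\neq0$ be a logarithmic $m$-canonical form on $X$. On a suitable model of $X$, Construction~\ref{con:periods} applies over a dense Zariski open subset $U_0\subset Y$. We do not distinguish $\Per(\omega)$ from its restrictions to smaller Zariski open subsets. By analytic continuation, two local systems of holomorphic forms on a connected manifold coincide as soon as they have the same stalk at one point. Directly from the construction,
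\begin{equation}\label{eq:scaling}
\Per(h\omega)=h^{1/m}\Per(\omega)\qquad\text{for } h\in\CC(Y)^\times.
\end{equation}

\begin{lemma}\label{lem:invariance}
The local system $\Per(\omega)$ does not depend on the model of $X$. If $g$ is a dominant meromorphic self-map of $X$, and $\sigma\circ g=\overline g\circ\sigma$ for a birational self-map $\overline g$ of $Y$, then $\Per(g^*\omega)=\overline g^*\Per(\omega)$.
\end{lemma}

\begin{proof}
Observe first that the span of the periods does not change if $(Z,\theta)$ is pulled back along a proper surjective map $Z''\to Z$ of possibly disconnected manifolds of the same pure dimension. Indeed, let $y$ be a regular value of $Z''\to U_0$. Each component of $Z_y$ is covered with positive degree by a component of $Z''_y$. Therefore $H_d(Z''_y,\CC)\to H_d(Z_y,\CC)$ is surjective, and the two spans agree near $y$.

Both assertions follow once we show that $\Per(\pi^*\omega)=\Per(\omega)$ for a surjective generically finite holomorphic map $\pi\colon X'\to X$ of compact manifolds over $Y$, where the construction applies to both. There is a modification $X''\to X'$ such that both $X''\to X'$ and $X''\to X$ satisfy the snc assumption of Lemma~\ref{lem:strata}. So we may assume that $\pi$ itself satisfies it. Apply that lemma over a small enough $U_0$. We obtain a surjection $S'\to S$ of the unions of deepest strata, which lifts to the cyclic covers. Resolving the induced meromorphic map $Z'\dashrightarrow Z$, we get a manifold $Z''$ with proper surjective maps to $Z'$ and $Z$. On each component of $Z''$, the pull-backs of $\theta'$ and $\theta$ differ by a non-zero constant. It remains to apply the observation.
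\end{proof}

\begin{lemma}\label{lem:growth}
Assume that $Y$ is smooth, and let $P\subset Y$ be a prime divisor. Let $y_1,\ldots,y_k$ be coordinates at a typical point of $P$ with $P=\{y_1=0\}$. Then every branch of $\Per(\omega)$ near this point is a finite sum
\begin{equation}\label{eq:expansion}
\sum y_1^a(\log y_1)^j\varphi_{a,j}(y)\,\frac{dy_1}{y_1}\wedge dy_2\wedge\ldots\wedge dy_k
\end{equation}
with $a\in\QQ\cap[0,1)$, $j\geq0$ and holomorphic $\varphi_{a,j}$. In particular, the monodromy of $\Per(\omega)$ around $P$ is quasi-unipotent.
\end{lemma}

\begin{proof}
Take a model of $X$ on which $\sigma$ is holomorphic and $\omega$ is in normal form everywhere. The closures of the components of $S$ are strata. Resolving their cyclic covers, we extend $Z\to U_0$ to a map $f\colon\overline Z\to Y$ with $\overline Z$ smooth and compact. After a modification, which does not affect the periods, $f^{-1}(P)$ is snc. The form $\theta$ has at most simple poles, and none over $U_0$. Shrink $U_0$ so that $f$ is a submersion over it. Choose a polydisc $\mathbb D\times B'$ around a typical point of $P$ that meets $Y\setminus U_0$ only inside $P$.

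By Sard's theorem, for almost all $y'\in B'$ the preimage of $\mathbb D\times\{y'\}$ is smooth and transversal to all intersections of components of $f^{-1}(P)$. Theorem~\ref{thm:steenbrink} applies to this preimage and to the form $\theta/(dy_2\wedge\ldots\wedge dy_k)$. Hence the monodromy is quasi-unipotent. So every period has a unique expression \eqref{eq:expansion} in which the $\varphi_{a,j}$ are single-valued and holomorphic for $y_1\neq0$. By uniqueness and the same theorem, their Laurent coefficients at negative powers of $y_1$ vanish for almost all $y'$. Thus these coefficients vanish identically.
\end{proof}

\section{Invariant open subsets}

In this section we prove Theorem~\ref{thm:main}(1) and Theorem~\ref{thm:hurwitz}. Fix a compact complex variety $X$ and a finite-dimensional space $V$ of logarithmic $m$-canonical forms with $k=\dim Y_V\geq1$. The local systems $\Per(\omega)$, $0\neq\omega\in V$, make sense on every variety birational to $Y_V$.

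\begin{definition}\label{def:regular}
A smooth quasi-projective variety $U$ birational to $Y_V$ is \emph{$V$-regular} if the following holds for every non-zero $\omega\in V$. Each point of $U$ lies in a ball $B$ carrying a holomorphic function $s\not\equiv0$ and holomorphic $k$-forms $q_1,\ldots,q_r$ such that
\[
s^{1/m}q_1,\ \ldots,\ s^{1/m}q_r
\]
is a basis of $\Per(\omega)$ near a typical point of $B$.
\end{definition}

This property is local, and it is preserved by pull-back along birational morphisms of smooth varieties. By Lemma~\ref{lem:invariance}, the group $\Gamma_V$ permutes the local systems $\Per(\omega)$. So on any model of $Y_V$ where $\Gamma_V$ acts biregularly, it maps $V$-regular open subsets to $V$-regular ones.

\begin{proposition}\label{prop:general-type}
Every $V$-regular variety $U$ is of log general type.
\end{proposition}

\begin{proof}
Let $(Y,D)$ be a smooth projective snc compactification of $U$. Fix a non-zero $\omega_0\in V$. Then $V=H\omega_0$, where $H$ is a space of rational functions that generates $\CC(Y)$. Let $U_0\subset Y$ be a dense Zariski open subset where $\Per=\Per(\omega_0)$ is defined, and let $r\geq1$ be its rank.

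\emph{Step 1: the Wronskian.} Write a local basis of $\Per$ as $p_i=f_i\beta$, where $\beta$ generates $K_Y$. Call a tuple $(n_1,\ldots,n_r)$ \emph{admissible} if there are holomorphic differential operators $Q_a$ of order at most $n_a$ with
\[
\det(Q_af_i)_{1\leq a,i\leq r}\not\equiv0.
\]
Admissible tuples exist, since the Taylor series of the $f_i$ are linearly independent. Admissibility can be tested on monomials in the coordinate derivatives. It is not affected by a change of basis, by analytic continuation, or by multiplying all $f_i$ by a unit. Fix an admissible tuple with the smallest sum $N=\sum n_a$. For vector fields $\xi_{a,b}$, where $1\leq a\leq r$ and $1\leq b\leq n_a$, put
\begin{equation}\label{eq:wronskian}
W(p_1,\ldots,p_r)(\xi)=\det\big(\xi_{a,1}\cdots\xi_{a,n_a}f_i\big)_{a,i}\;\beta^r.
\end{equation}
By minimality, the determinant does not change if we add operators of order less than $n_a$ to the operators in the rows $a=1,\ldots,r$. The Leibniz rule now shows that \eqref{eq:wronskian} is linear over functions in each $\xi_{a,b}$, and that
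\begin{equation}\label{eq:homogeneous}
W(up_1,\ldots,up_r)=u^rW(p_1,\ldots,p_r)
\end{equation}
for every holomorphic function $u$. In particular, $W$ does not depend on $\beta$. It is non-zero, because the tuple is admissible, and it is alternating in the $p_i$. So it defines a non-zero map on $U_0$,
\[
W\colon\det\Per\otimes\oo_{U_0}\longrightarrow K_{U_0}^{\otimes r}\otimes(\Omega^1_{U_0})^{\otimes N}.
\]

\emph{Step 2: extension to $Y$.} By Lemma~\ref{lem:growth}, the monodromy of $\det\Per$ around each prime divisor in $Y\setminus U_0$ is a root of unity. Loops around these divisors normally generate the kernel of the surjection $\pi_1(U_0)\to\pi_1(Y)$. Hence, for some positive multiple $e$ of $m$, the local system $(\det\Per)^{\otimes e}$ extends to $Y$. Let $\mathcal N$ be the associated line bundle. It is flat, and so numerically trivial. Put
\[
\mathcal E=\big(K_Y(D)^{\otimes r}\otimes\Omega^1_Y(\log D)^{\otimes N}\big)^{\otimes e},\qquad w=W^{\otimes e}.
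\]
We claim that $h^{re/m}w$ extends to a holomorphic map $\mathcal N\to\mathcal E$ on $Y$ for every non-zero $h\in H$.

By \eqref{eq:scaling} and \eqref{eq:homogeneous}, the value of $h^{re/m}w$ on a flat local generator of $\mathcal N$ is the $e$-th power of the Wronskian of a basis of $\Per(h\omega_0)$. Near a point of $U$, apply Definition~\ref{def:regular} to $h\omega_0$. The value is then a constant multiple of $s^{re/m}W(q_1,\ldots,q_r)^{\otimes e}$, which is holomorphic. Near a typical point of a component of $D$, compute \eqref{eq:wronskian} with
\[
\beta=\frac{dy_1}{y_1}\wedge dy_2\wedge\ldots\wedge dy_k
\]
and the vector fields $y_1\partial_1,\partial_2,\ldots,\partial_k$. These fields preserve the class of coefficient functions in \eqref{eq:expansion}. Thus the coefficients of our tensor in a local frame of $\mathcal E$ are single-valued and grow at most like a power of $\big|\log|y_1|\big|$. So they are holomorphic. The remaining subset of $Y$ has codimension at least $2$, and the claim follows from Hartogs' theorem.

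\emph{Step 3: bigness.} Let $\mathcal L\subset\mathcal E$ be the saturation of $w(\mathcal N)$. It is reflexive of rank one, hence a line bundle, and the inclusion is algebraic by GAGA. All the maps $h^{re/m}w$ factor through $\mathcal L$, so they are sections of $\mathcal L\otimes\mathcal N^{-1}$. Their ratios generate a field of transcendence degree $k$. Therefore $\mathcal L\otimes\mathcal N^{-1}$ is big, and so is $\mathcal L$. Since $K_Y(D)$ embeds into $\Omega^1_Y(\log D)^{\otimes k}$, the bundle $\mathcal E$ embeds into a tensor power of $\Omega^1_Y(\log D)$. By Theorem~\ref{thm:CP}, the divisor $K_Y+D$ is big.
\end{proof}

\begin{theorem}\label{thm:general}
Let $V\neq0$ be a finite-dimensional space of logarithmic $m$-canonical forms on a compact complex variety. Then the group $\Gamma_V\subset\mathrm{PGL}(V^\vee)$ generated by the dominant meromorphic self-maps preserving $V$ is finite.
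\end{theorem}

\begin{proof}
We may assume that $\dim V\geq2$, so that $k\geq1$. Write $V=H\omega_0$ as before. Consider a dense Zariski open subset of the smooth locus of $Y_V$ on which $\Per(\omega_0)$ is defined and all functions in $H$ are regular. It is $V$-regular by \eqref{eq:scaling}. So the union $U$ of all $V$-regular Zariski open subsets of $Y_V$ is non-empty. It is also $V$-regular and $\Gamma_V$-invariant. Thus $\Gamma_V\subset\Aut(U)$, and this group is finite by Proposition~\ref{prop:general-type} and Lemma~\ref{lem:ck}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hurwitz}]
It suffices to consider sufficiently divisible $m$. Put $V=V_m$; then $Y$ is birational to $Y_V$. For non-zero $\omega_1\in V_{m_1}$ and $\omega_2\in V_{m_2}$, the function $\omega_1^{m_2}/\omega_2^{m_1}$ comes from $Y$. Hence $T$ does not depend on the chosen form.

We check that $U$ is $V$-regular. Let $0\neq\omega\in V$. The horizontal part of $\dv(\omega)$ is supported on $T$. Over $U$ the divisor $\Delta$ has no vertical components, so the vertical part of $\dv(\omega)$ is effective there. Since $\sigma$ is a submersion with connected fibers over $U$, this part is the pull-back of an effective divisor on $U$. Let $s$ be an equation of that divisor on a small ball $B\subset U$. Construction~\ref{con:periods} applies to $\omega/s$ over the whole of $B$, and gives a basis $q_1,\ldots,q_r$ of $\Per(\omega/s)$ consisting of holomorphic forms on $B$. Every stratum over $U$ maps onto $U$, so $\omega$ and $\omega/s$ have the same deepest strata over $B\setminus\{s=0\}$. Hence the forms $s^{1/m}q_i$ are a basis of $\Per(\omega)$ there. Thus $U$ is $V$-regular, and it is of log general type by Proposition~\ref{prop:general-type}.

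The group $\Gamma=\Gamma_V$ is finite by Theorem~\ref{thm:general}. So there is a birational morphism $\psi\colon\widetilde Y\to Y$ from a smooth projective variety on which $\Gamma$ acts biregularly: resolve the closure of the image of the map $Y\dashrightarrow Y^{\Gamma}$, $y\mapsto(\gamma y)_\gamma$. The open set
\[
\widetilde U=\bigcup_{\gamma\in\Gamma}\gamma\big(\psi^{-1}(U)\big)
\]
is $\Gamma$-invariant and $V$-regular, hence of log general type. Therefore
\[
|\Gamma|\leq c_k\vol(\widetilde U)\leq c_k\vol(\psi^{-1}(U))=c_k\vol(U).
\]

For optimality, let $U$ be any smooth quasi-projective variety of log general type of dimension $k$. Take an $\Aut(U)$-equivariant snc compactification $(Y,D)$ and a complex torus $A$ of any dimension. The Iitaka fibration of $(Y\times A,D\times A)$ is the projection to $Y$. It is log smooth over $U$, and the image of $\overline{\rho}_m$ contains $\Aut(U)$ for sufficiently divisible $m$. So no constant smaller than $c_k$ works.
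\end{proof}

\section{The linear representation}

It remains to understand the maps that act on $V_m$ by scalars. We begin with holomorphic top forms.

\begin{proposition}\label{prop:multipliers}
Let $\theta\neq0$ be a holomorphic top form on a compact complex manifold $Z$. Then the group
\[
M=\{c\in\CC^\times\mid h^*\theta=c\theta\text{ for some }h\in\Bim(Z)\}
\]
is finitely generated. It is finite if $a(Z)\geq\dim Z-1$.
\end{proposition}

\begin{proof}
The integrals of $\theta$ over integral cycles form a finitely generated subgroup $\Lambda\subset\CC$, which is non-zero because $\theta$ is not exact. A modification of manifolds has degree one, so it is surjective on integral homology and does not change $\Lambda$. Hence $c\Lambda=\Lambda$ for $c\in M$. The ring $\{c\in\CC\mid c\Lambda\subset\Lambda\}$ is finitely generated as an abelian group, so it is an order in a number field. Its group of units contains $M$, and is finitely generated by Dirichlet's theorem.

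For the second assertion, it is enough to show that each $c\in M$ is a root of unity. If $Z$ is Moishezon, this follows from Theorem~\ref{thm:DNU}. Let $a(Z)=\dim Z-1$. By Theorem~\ref{thm:algdim}, we may assume that the algebraic reduction is an elliptic fibration $Z\to Y$ over a smooth projective variety. We pass to its Jacobian fibration.

Fix a non-zero rational top form $\beta$ on $Y$. For typical $y$, let $\Lambda_y$ be the period lattice of $\theta/\beta$ on $Z_y$, and let $g_2(y)$, $g_3(y)$ be its Weierstrass invariants. We claim that $g_2$ and $g_3$ are rational. By Levi's extension theorem, it suffices to check that they are meromorphic at a typical point of each prime divisor $\{y_1=0\}$. By Lemma~\ref{lem:growth}, the monodromy becomes unipotent after a substitution $y_1=t^e$. Then $\Lambda_y$ has a basis $p_1,p_2$ with $\operatorname{Im}(p_2/p_1)>0$ such that the monodromy fixes $p_1$ and adds an integer multiple of $p_1$ to $p_2$. By \eqref{eq:expansion}, the single-valued function $p_1$ is meromorphic along $t=0$. The function $q=\exp(2\pi i\,p_2/p_1)$ is single-valued with $|q|<1$. So it extends holomorphically, and the extension satisfies $|q|<1$ by the maximum principle. Since $p_1^4g_2$ and $p_1^6g_3$ are holomorphic functions of $q$ in the unit disc, the claim follows.

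Let $J$ be a smooth projective model of the family $v^2=4x^3-g_2x-g_3$ over $Y$, and put $\theta_J=\beta\wedge dx/v$. By Fubini's theorem, $\theta_J$ and $\theta$ have the same $L^2$-norm. Hence $\theta_J$ is holomorphic.

Let $h^*\theta=c\theta$, and let $\overline h$ be the induced birational self-map of $Y$. Write $\overline h^*\beta=u\beta$, and put $\lambda=c/u$. Then $\Lambda_{\overline h(y)}=\lambda(y)\Lambda_y$ for typical $y$. Therefore
\[
(y,x,v)\longmapsto\big(\overline h(y),\lambda^{-2}x,\lambda^{-3}v\big)
\]
is a birational self-map of $J$. It multiplies $\theta_J$ by $u\lambda=c$. By Theorem~\ref{thm:DNU}, $c$ is a root of unity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertion (1) is Theorem~\ref{thm:general} for $V=V_m$. Thus a subgroup $G_0$ of finite index in $G=\Bim(X,\Delta)$ acts on $V_m$ by a character $\chi_0$. Let $\omega$ be the square of a non-zero element of $V_m$. It is a $2m$-canonical form, on which $G_0$ acts by $\chi=\chi_0^2$.

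Take a model on which $\omega$ is in normal form. Let $\Sigma$ be the finite set of bimeromorphic equivalence classes of the pairs $(S,\omega_S)$, where $S$ is a deepest stratum. By Lemma~\ref{lem:strata}, it does not depend on the model. So $\omega$ and $g^*\omega=\chi(g)\omega$ give the same set, and $G_0$ acts on $\Sigma$ by rescaling the forms. Fix one pair $(S,\omega_S)$, and let $G_1\subset G_0$ be the stabilizer of its class. It has finite index. For each $g\in G_1$ there is $h\in\Bim(S)$ with $h^*\omega_S=\chi(g)\omega_S$.

Let $Z$ be a resolution of an irreducible component of the cyclic cover of $S$ given by the $2m$-th roots of $\omega_S$, and let $\theta$ be the holomorphic root on $Z$. The map $h$ lifts to the cover. The deck group is transitive on the components, so some lift preserves the chosen one. This lift multiplies $\theta$ by a number $c$ with $c^{2m}=\chi(g)$. Hence
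\[
\chi(G_1)\subset\{c^{2m}\mid c\in M\},
\]
where $M$ is the group from Proposition~\ref{prop:multipliers}. Moreover, $\dim Z-a(Z)\leq\dim X-a(X)$ by Theorem~\ref{thm:algdim}. It follows that $\chi_0(G_0)$, and hence $\rho_m(G)$, is finitely generated, and is finite if $a(X)\geq\dim X-1$. This proves (3).

Finally, the determinant has finite kernel on $\rho_m(G)$, because scalars have finite index in this group. Its image is a finitely generated abelian group. The preimage of the torsion subgroup is the finite normal subgroup required in (2).
\end{proof}

\section{Realization of finite groups}

We use Atiyah's compact complex threefold $\mathbb T$, see \cite[\S10]{At58} or \cite[\S4]{LS25}. It has a submersion $\tau\colon\mathbb T\to\PP^1$ whose fibers are two-dimensional complex tori, and $K_{\mathbb T/\PP^1}\cong\tau^*\oo_{\PP^1}(-2)$. Below we omit pull-backs from the notation for line bundles.

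\begin{proof}[Proof of Theorem~\ref{thm:converse}]
There is a finite central extension $G$ of $\Gamma$ that acts on $L$. Choose a smooth projective curve $C$ of genus at least $2$ with a free action of $G$. Then $G$ acts freely on $P=Y\times C$, and $L$ descends to the smooth projective variety $\overline P=P/G$. Let $Y^\circ\subset Y$ be the open subset where $\Gamma$ acts freely. For $y\in Y^\circ$, let $F_y\subset\overline P$ be the image of $\{y\}\times C$.

Take a high multiple $A$ of an ample line bundle on $\overline P$, and put $N=2A+L-K_{\overline P}$. By Serre vanishing, applied to the bounded family of curves $F_y\cup F_{y'}$, we may assume the following:
\begin{enumerate}
\item[(a)] $A$ and $N$ are very ample, and $h^0(F_y,2N)>2k+1$;
\item[(b)] the map $H^0(\overline P,2N)\to H^0(F_y,2N)\oplus H^0(F_{y'},2N)$ is surjective whenever $y,y'\in Y^\circ$ lie in different $\Gamma$-orbits.
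\end{enumerate}
Let $W_0\to P$ be the pull-back of the double cover of $\overline P$ branched over a general member of $|2N|$. Then $W_0$ is smooth and connected, and $K_{W_0}=2A+L$. A general pencil in $|A|$ has a smooth base locus of codimension $2$ on $W_0$. Let $W\to W_0$ be its blow-up, with exceptional divisor $E$. The pencil gives a $G$-invariant morphism $W\to\PP^1$, under which $\oo_{\PP^1}(1)$ pulls back to $A-E$.

Put $X=W\times_{\PP^1}\mathbb T$. This is a compact complex manifold of dimension $k+3$ with an action of $G$, and
\[
K_X=(2A+L+E)-2(A-E)=L+3E.
\]
This identification is pulled back from $X/G$, so it is equivariant. We obtain
\[
H^0(X,mK_X)=H^0(W_0,mL)=H^0(P,mL)\oplus H^0(P,mL-N)=H^0(Y,mL),
\]
since $mL-N$ has negative degree on the curves $\{y\}\times C$. These identifications respect multiplication and the action of $G$. Thus $X$ has the required canonical ring, and the image of $\Bim(X)$ in $\Aut(Y)$ contains $\Gamma$.

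We claim that smooth fibers $W_{0,y}$ and $W_{0,y'}$ over points of $Y^\circ$ in different orbits are never isomorphic. Fix $y$, $y'$ and the branch divisor on $F_y$. By the theorem of de Franchis, $W_{0,y}$ has only finitely many maps of degree $2$ to $C$. So only finitely many branch divisors on $F_{y'}$ give a curve isomorphic to $W_{0,y}$. By (a) and (b), the sections of $2N$ for which the two fibers are smooth and isomorphic form a subset of codimension greater than $2k$. This condition is constructible in the section and in $(y,y')$, and $(y,y')$ depends on $2k$ parameters. So the claim holds for a general section.

Now let $g\in\Bim(X)$ induce $\gamma\in\Aut(Y)$. The center of the blow-up has dimension $k-1$. Hence, for typical $y$, the fiber $X_y$ is fibered into tori over the curve $W_{0,y}$, whose genus is at least $2$. Every meromorphic map from a torus to such a curve is constant. So the bimeromorphic map $X_y\dashrightarrow X_{\gamma(y)}$ induces an isomorphism $W_{0,y}\cong W_{0,\gamma(y)}$. By the claim, $\gamma(y)\in\Gamma y$ for typical $y$. Since $\Gamma$ is finite and $Y$ is irreducible, we conclude that $\gamma\in\Gamma$.
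\end{proof}

\end{document}
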